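\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\SF}{\mathrm{sf}}
\newcommand{\OV}{\mathrm{OV}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\ML}{\mathrm{ML}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Collapsing elliptic K3 surfaces without weights]
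{An unweighted construction of collapsing Ricci-flat metrics on elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Viaclovsky and Zhang showed that every elliptic K3 surface carries
Ricci-flat K\"ahler metrics which collapse to the McLean metric on the base and
develop ALG, Taub-NUT and Eguchi-Hanson bubbles at the singular fibers. We give
a short proof of their theorem, for all Kodaira types and without assuming a
section. The gluing analysis rests on one $L^2$ inequality from Hodge theory,
whose constant is $1$ however the surface collapses. It needs no weighted
spaces, no classification of bubble limits and no Liouville theorems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $X$ be a K3 surface, that is, a simply connected compact complex surface
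with a nowhere vanishing holomorphic $2$-form $\Omega$. It is K\"ahler
\cite{Siu}, and each K\"ahler class contains a Ricci-flat metric \cite{Yau}.
When $X$ has an elliptic fibration $f:X\to\PP^1$, one can ask how these metrics
degenerate as the area of the fibers tends to zero. There are no multiple
fibers \cite[Chapter~11]{Huy}. The singular fibers lie over a finite set $S$,
and Kodaira's list \cite{Kod} splits them into two groups. The types $\I_\nu$
and $\I_\nu^*$ with $\nu\geq1$ have infinite monodromy. The types II, III, IV,
$\I_0^*$, IV$^*$, III$^*$, II$^*$ have finite monodromy.

Gross and Wilson \cite{GW} answered the question when all singular fibers are
nodal. They glued the semi-flat metric of \cite{GSVY} to the Ooguri-Vafa metric
\cite{OV}, and found the limit to be $\PP^1$ with the McLean distance $d_{\ML}$
(Definition~\ref{d:ML}). Blow-up limits in that case were studied in \cite{JS}.
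Gross, Tosatti and Zhang \cite{GTZ} extended the convergence to $d_{\ML}$ to
other singular fibers. For collapsed limits of K3 metrics in general, see
\cite{OO,SZ,OT}.

Three kinds of complete hyperk\"ahler $4$-manifolds appear near the singular
fibers: the Eguchi-Hanson space \cite{EH}, the Taub-NUT space, and ALG spaces.
The last are asymptotic, at a polynomial rate called the order, to a flat torus
bundle over a $2$-dimensional cone. Our purpose is to give a simpler proof of
the following result of Chen, Viaclovsky and Zhang.

\begin{theorem}[{\cite[Theorem~1.1]{CVZ}}]\label{t:main}
Let $f:X\to\PP^1$ be an arbitrary elliptic K3 surface. For all small $\delta>0$
there is a Ricci-flat K\"ahler metric $g_\delta$ on $X$, of diameter $1$ and
volume comparable to $\delta^2$, such that $(X,g_\delta)\to(\PP^1,d_{\ML})$ in
the Gromov-Hausdorff sense as $\delta\to0$, and:
\begin{enumerate}
\item The fibers over $\PP^1\setminus S$ are tori of area comparable to
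$\delta^2$.
\item The curvature stays bounded over each compact subset of
$\PP^1\setminus S$, and blows up in every neighborhood of every singular fiber.
\item At each singular fiber with finite monodromy, a rescaling of $g_\delta$
converges to an ALG hyperk\"ahler metric, which is isotrivial and of order at
least $2$.
\item At each fiber of type $\I_\nu$, $\nu\geq1$, rescalings of $g_\delta$
converge to the Taub-NUT metric in $\nu$ disjoint regions.
\item At each fiber of type $\I_\nu^*$, $\nu\geq1$, rescalings of $g_\delta$
converge to the Taub-NUT metric in $\nu$ regions and to the Eguchi-Hanson
metric in $4$ regions, all disjoint.
\end{enumerate}
The convergence in {\rm(3)--(5)} is pointed and smooth.
\end{theorem}

\begin{remark}
The proof in \cite{CVZ} is the only one we know in this generality. It computes
the regularity scale of an approximate solution at every point and uses it as a
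weight. It then classifies all rescaled limits, collapsed or not, and inverts
the linearized equation by means of a Liouville theorem on each limit. We keep
the local models chosen in \cite{CVZ} and remove these steps. The list of
collapsed bubbles and the count of moduli in \cite{CVZ} are not part of
Theorem~\ref{t:main}, and we do not discuss them.
\end{remark}

\subsection{Outline of the proof}

Following Donaldson \cite{Don}, and as in \cite{CVZ}, we glue closed $2$-forms
that need not have type $(1,1)$.

\begin{definition}
A \emph{pair} $(\omega,\Omega)$ on a complex surface consists of a closed real
$2$-form $\omega$ with positive $(1,1)$-part and a nowhere vanishing
holomorphic $2$-form $\Omega$. Let $\hat\omega$ be the multiple of
$\omega^{1,1}$ by a positive function for which
$\hat\omega^2=\frac12\Omega\wedge\bar\Omega$. The \emph{metric} of the pair is
the Hermitian metric $g$ with fundamental form $\hat\omega$, and its
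\emph{error} is $E=\hat\omega-\omega$. If $E=0$ the pair is called
\emph{hyperk\"ahler}; then $g$ is K\"ahler and Ricci-flat.
\end{definition}

\begin{remark}\label{r:close}
The form $\Omega$ determines the complex structure. So at each point
$\hat\omega$, $g$ and $E$ are smooth functions of $(\omega,\Omega)$,
homogeneous of degree one. In particular, suppose that $(\omega,\Omega)$ is
within a small distance $\epsilon$ of a hyperk\"ahler pair in $C^m$. Then
$\omega^{1,1}>0$, and both $E$ and the difference of the two metrics are
$O(\epsilon)$ in $C^m$.
\end{remark}

On any compact oriented Riemannian $4$-manifold, a self-dual form can be made
closed by adding an anti-self-dual form of no larger $L^2$ norm. Together with
interior Schauder estimates, this shows that a pair with bounded geometry at
scale $1$ can be perturbed to a hyperk\"ahler pair once its error is small in
both $C^{1,1/2}$ and $L^2$ (Theorem~\ref{t:perturb}). Volume and diameter do not
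enter. The scheme of combining a global $L^2$ bound with local estimates at the
smallest scale is taken from Joyce's existence theorem for $G_2$-metrics
\cite[Section~11.6]{Joyce}.

This crude scheme suffices here because the smallest scale is not very small.
Put $\ell=\log(1/\delta)$ and give the fibers area $1$. The ALG, Taub-NUT and
Eguchi-Hanson bubbles will have sizes $1$, $\ell^{-1/2}$ and $\ell^{-1}$. After
all lengths are multiplied by $\ell$, the geometry is bounded everywhere, and
the $L^2$ norm of the error is still only $O(\ell^{-1/2})$.

The construction of the approximate solution is also shortened. In
Section~\ref{s:sf} we obtain the semi-flat form by averaging a K\"ahler form,
which avoids the Jacobian surface, the Leray spectral sequence and the Torelli
theorem. In Section~\ref{s:infinite} we write the Ooguri-Vafa form directly on
$X$, so that its asymptotics and its symmetries can be read from the formula.
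Section~\ref{s:finite} inserts the ALG spaces, and Section~\ref{s:geometry}
checks the hypotheses of the perturbation theorem. That theorem and
Theorem~\ref{t:main} are proved in Section~\ref{s:existence}.

No result of \cite{CVZ} is used. Besides standard elliptic theory and volume
comparison, we quote the local theory of elliptic fibrations, Siu's theorem,
simultaneous resolution of rational double points, and Hein's existence theorem
for ALG metrics. The last is an input of \cite{CVZ} as well. Throughout,
$\delta$ is small, constants are independent of $\delta$, and estimates
involving $\nabla^m$ or $C^m$ hold for every $m\geq0$. We write
$\omega_{\CC^2}$ for the Euclidean K\"ahler form. A family of pairs
\emph{converges} to a pair on a manifold $M$ if its pullbacks, under embeddings
of an exhaustion of $M$, converge in $C^\infty_{\rm loc}$.

\section{Semi-flat metric on an elliptic K3}\label{s:sf}

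\subsection{Local semi-flat forms}

A holomorphic $1$-form $\alpha$ on an open set $D\subset\PP^1$ defines a
holomorphic vector field $v$ on $f^{-1}(D)$ by $\Omega(v,\cdot)=f^*\alpha$. It
is tangent to the fibers, hence complete. Its time-one flow preserves $\Omega$
and is called \emph{translation by $\alpha$}.

Every fiber has a reduced component, so over a small disc $D$ about any point
there is a holomorphic section $\sigma$. Let $y$ be a coordinate on $D$.
Translating $\sigma$ by $x\,dy$ gives a coordinate
$x\in\CC/(\ZZ\tau_1(y)+\ZZ\tau_2(y))$ on the smooth fibers. The periods
$\tau_j$ are multivalued holomorphic functions, ordered so that
$\Ima(\bar\tau_1\tau_2)>0$. Write $x=x_1\tau_1+x_2\tau_2$ with
$x_j\in\RR/\ZZ$. Then
\begin{equation}\label{e:Omega}
\Omega=dx\wedge dy=(\tau_1dx_1+\tau_2dx_2)\wedge dy .
\end{equation}
The closed form $\theta_\sigma=dx_1\wedge dx_2$ is well defined over
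$D\setminus S$. For real functions $a_1,a_2$ we have the
$SL(2,\ZZ)$-invariant identity
\begin{equation}\label{e:shift}
d(x_1+a_1)\wedge d(x_2+a_2)=\theta_\sigma+
d\Big(a_1dx_2-a_2dx_1+\tfrac12(a_1da_2-a_2da_1)\Big).
\end{equation}

\begin{definition}\label{d:ML}
The \emph{McLean metric} on $\PP^1\setminus S$ has K\"ahler form
$\omega_{\ML}=\frac i2\Ima(\bar\tau_1\tau_2)\,dy\wedge d\bar y$.
\end{definition}

The periods recalled in Sections~\ref{s:infinite} and~\ref{s:finite} show that,
in a coordinate centered at a point of $S$,
\begin{equation}\label{e:MLbound}
\Ima(\bar\tau_1\tau_2)=O(|y|^{-5/3}).
\end{equation}
So the McLean metric induces a distance $d_{\ML}$ on all of $\PP^1$. We scale
$\Omega$ so that its diameter is $1$.

\subsection{A global semi-flat form}

The next proposition replaces a global section. Its use of a translation to
absorb a fiberwise $1$-form is modeled on \cite[Lemma~4.3]{GW}.

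\begin{proposition}\label{p:theta}
There is a closed $2$-form $\theta$ on $f^{-1}(\PP^1\setminus S)$ with the
following property. Every $p\in\PP^1$ has a disc neighborhood $D$, with a
holomorphic section $\sigma$ over all of $D$, such that $\theta=\theta_\sigma$
over $D\setminus S$.
\end{proposition}

\begin{proof}
Locally over $\PP^1\setminus S$, translation by constant real combinations of
$\tau_1dy$ and $\tau_2dy$ is an action of $\RR^2/\ZZ^2$, canonical up to
$SL(2,\ZZ)$. Averaging over this action is therefore globally defined on forms
and currents. It commutes with $d$, and we denote it by $\langle\cdot\rangle$.
Fix a K\"ahler form $\kappa$ on $X$ whose fibers have area $1$.

It suffices to find, near each $p$, a section $\sigma$ such that
$\langle\kappa\rangle-\theta_\sigma$ is pulled back from the base. Indeed, two
such sections satisfy $\theta_{\sigma'}=\theta_\sigma+f^*b$. Squaring gives
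$\theta_\sigma\wedge f^*b=0$, so $b=0$ and the forms $\theta_\sigma$ patch.

Choose $D$ so that $U=f^{-1}(D)$ has a section $\sigma_0$ and deformation
retracts onto the fiber $\sum m_jC_j$ over $p$. By Zariski's lemma
\cite[III.8.2]{BHPV}, the kernel of the symmetric matrix $(C_i\cdot C_j)$ is
spanned by $(m_j)$. So a class in $H^2(U,\RR)$ which vanishes on the fiber is a
real combination of the classes of the $C_j$. Hence, with brackets denoting
currents of integration,
\[
\kappa-[\sigma_0]-\sum c_j[C_j]=d\eta
\]
for some $c_j\in\RR$ and a real current $\eta$ of degree $1$ on $U$. The left
side has type $(1,1)$, so $\eta\wedge\Omega$ is closed. Thus
$\alpha=f_*(\eta\wedge\Omega)$ is a closed current of type $(1,0)$, that is, a
holomorphic $1$-form on the whole disc $D$.

Over $D\setminus S$, use the coordinates $x_1,x_2$ of $\sigma_0$. Then
$\langle[\sigma_0]\rangle=dx_1\wedge dx_2$. Modulo a pullback,
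$\langle\eta\rangle=a_1dx_2-a_2dx_1$ for distributions $a_j$ on the base.
Averaging does not change $f_*(\eta\wedge\Omega)$, so \eqref{e:Omega} gives
$\alpha=-(a_1\tau_1+a_2\tau_2)\,dy$. In particular the $a_j$ are smooth. Let
$\sigma$ be the translate of $\sigma_0$ by $\alpha$. Its coordinates are
$x_j+a_j$. By \eqref{e:shift}, $\theta_\sigma$ agrees modulo pullbacks with
$dx_1\wedge dx_2+d\langle\eta\rangle=\langle\kappa\rangle$.
\end{proof}

From now on we always use these local sections. The \emph{semi-flat pair} is
\begin{equation}\label{e:sf}
\omega_\delta^{\SF}=\theta+\delta^{-2}f^*\omega_{\ML},\qquad
\Omega_\delta=\delta^{-1}\Omega .
\end{equation}
The form $\vartheta=\tau_1dx_1+\tau_2dx_2$ has type $(1,0)$, and
$\frac i2\vartheta\wedge\bar\vartheta=\Ima(\bar\tau_1\tau_2)\,\theta$. With
\eqref{e:Omega}, this shows that the pair is hyperk\"ahler. We now modify
$\omega_\delta^{\SF}$ over disjoint discs about the points of $S$, to obtain a
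smooth closed form $\omega_\delta$ on $X$.

\section{Singular fibers with infinite monodromy}\label{s:infinite}

\subsection{The Gibbons-Hawking ansatz}

We write the ansatz of \cite{GH} in terms of a primitive of its potential;
compare \cite{LeB} and \cite[Construction~2.6]{GW}. Give $\RR^3$ the oriented
Euclidean coordinates $(Y_1,Y_2,t)$, and put $Y=Y_1+iY_2$. Let $H$ be a
harmonic function on an open set, with $V=\partial_tH>0$. With a fourth
coordinate $\psi\in\RR/\ZZ$, set
\begin{equation}\label{e:GH}
\omega_H=d\psi\wedge dt+*dH,\qquad \Omega_H=d(\psi+iH)\wedge dY .
\end{equation}
These forms are closed. If $\Theta=d\psi+H_{Y_1}dY_2-H_{Y_2}dY_1$, then
$\omega_H=\Theta\wedge dt+V\,dY_1\wedge dY_2$ and
$\Omega_H=(\Theta+iV\,dt)\wedge dY$. So \eqref{e:GH} is a hyperk\"ahler pair,
with metric
\begin{equation}\label{e:GHmetric}
V(|dY|^2+dt^2)+V^{-1}\Theta^2,\qquad d\Theta=-*dV .
\end{equation}

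The basic example is flat. Fix $t_0$, and put $s=t-t_0$ and
$\rho=(|Y|^2+s^2)^{1/2}$. Introduce Hopf coordinates $(Z,W)\in\CC^2$ by
\begin{equation}\label{e:Hopf}
Y=ZW,\qquad s=\tfrac12(|W|^2-|Z|^2),\qquad \psi=\tfrac1{2\pi}\arg Z .
\end{equation}
The function $H_0=-\frac1{4\pi}\log(\rho-s)=-\frac1{2\pi}\log|Z|$ has
$\partial_tH_0=1/(4\pi\rho)$, and it gives the pair
$\frac1{2\pi}(\omega_{\CC^2},-i\,dZ\wedge dW)$. Since \eqref{e:GH} is affine in
$H$, for $H=H_0+k$ we get
\begin{equation}\label{e:ZW}
\omega_H=\tfrac1{2\pi}\omega_{\CC^2}+*dk,\qquad
\Omega_H=\tfrac1{2\pi i}dZ\wedge dW+i\,dk\wedge dY .
\end{equation}
The choice $k=s$ is the Taub-NUT pair on $\CC^2$.

\subsection{Fibers of type $\I_\nu$}

Let $U$ be the part of $X$ over a small disc about such a fiber. Kodaira's model
\cite[Section~8]{Kod} says the following. There is a coordinate $y$,
$|y|<3r_0$, in which the periods are $1$ and
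\[
\tau(y)=\frac{\nu}{2\pi i}\log y+h(y),\qquad h\text{ holomorphic}.
\]
The map $(z,w)\mapsto(x,y)=(\frac1{2\pi i}\log z,zw)$ extends to a local
biholomorphism from $\{|zw|<3r_0\}$ to $U$, which sends the origin to a node.
The map $x\mapsto x+\tau/\nu$ extends to an automorphism of $U$ that permutes
the $\nu$ nodes cyclically. Under its iterates, the images of the two
coordinate axes cover the singular fiber. We shrink $r_0$ so that $h$ is
bounded and $\Ima\tau\geq2$.

Put $Y=y/\delta$, so that $\Omega_\delta=dx\wedge dY$, and put
$T=\nu\ell/2\pi$. Call $(0,t_j)\in\RR^3$ a \emph{pole}, where
$t_j=(j+\frac12)/\nu$ and $j\in\ZZ$. With $K_0$ the modified Bessel function,
define for $Y\neq0$
\[
P(Y,t)=\sum_{n\geq1}\frac{(-1)^n}{2\pi^2n}\,
K_0(2\pi n\nu|Y|)\sin(2\pi n\nu t).
\]
This function is harmonic, and it is odd and $1/\nu$-periodic in $t$. It decays
exponentially with all derivatives as $|Y|\to\infty$. Poisson summation
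(\cite{OV}, \cite[Lemma~3.1]{GW}) gives
\[
\Gamma:=\partial_tP-\frac{\nu}{2\pi}\log|Y|=\text{const}+\frac1{4\pi}
\sum_{j\in\ZZ}\bigg(\frac1{\sqrt{|Y|^2+(t-t_j)^2}}-\frac1{|t_j|}\bigg).
\]
We apply the ansatz to
\begin{equation}\label{e:H}
H=t\Ima\tau(\delta Y)+P,\qquad
V=\Ima\tau+\partial_tP=T+\Gamma+\Ima h(\delta Y).
\end{equation}
Then $V\geq1$: use the first expression for $V$ when $|Y|$ is large, and the
second when $|Y|$ is bounded. Hence $x=\psi+iH(Y,t)$ is a change of coordinates
on the smooth fibers, and $\Omega_H=\Omega_\delta$.

Put $\phi=\psi-t\Rea\tau$. Then $x=\phi+t\tau+iP$, so $(\phi,t)$ transforms
like $(x_1,x_2)$ under the lattice and under monodromy. By the Cauchy-Riemann
equations for $\tau$,
\begin{equation}\label{e:OV}
\omega^{\OV}:=\omega_H=d\phi\wedge dt+\delta^{-2}f^*\omega_{\ML}+*dP .
\end{equation}
This form is therefore well defined on $U$ minus the singular fiber. It is the
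Ooguri-Vafa form with $\nu$ equally spaced poles. It is invariant under
$x\mapsto x+\tau/\nu$, and under $x\mapsto x+c$ for $c\in\RR$.

\begin{proposition}\label{p:OV}
The pair $(\omega^{\OV},\Omega_\delta)$ extends to a hyperk\"ahler pair on $U$.
Moreover:
\begin{enumerate}
\item Around each node, $T(\omega^{\OV},\Omega_\delta)$ converges to the
Taub-NUT pair.
\item Off the singular fiber, $\omega^{\OV}-\omega_\delta^{\SF}=d\eta$. Over
each compact subset of $\{0<|y|<3r_0\}$ we have
$\nabla^m\eta=O(e^{-c/\delta})$ in the semi-flat metric, for some $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $t_0=1/(2\nu)$ in \eqref{e:Hopf}, and consider $k=H-H_0$ on the slab
$|s|<1/\nu$. Its derivative $\partial_tk=V-1/(4\pi\rho)$ is smooth there,
including along $Y=0$. On the plane $t=0$ we have $H=0$, and $H_0$ is smooth.
So $k$ is smooth on the slab. By \eqref{e:H}, on compact subsets of the slab
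\begin{equation}\label{e:k}
k-Tt\ \text{ is bounded in $C^m$, uniformly in $\delta$.}
\end{equation}

The Hopf coordinates are related to Kodaira's coordinates by the smooth map
\[
(Z,W)\longmapsto(z,w)=(e^{-2\pi k}Z,\ \delta e^{2\pi k}W).
\]
It pulls our pair back to \eqref{e:ZW}, which is smooth across $ZW=0$. By
\eqref{e:GHmetric}, the volume form pulls back to $4\pi\rho V$ times that of the
flat example. Since $4\pi\rho V=1+4\pi\rho\,\partial_tk$ is positive everywhere,
the map is a local diffeomorphism.

Along $W=0$ we have $k\to-\infty$ as $s\downarrow-1/\nu$, because $V$ has a
pole there. Likewise $k\to+\infty$ along $Z=0$ as $s\uparrow1/\nu$. So the image
contains both coordinate axes. Using the symmetry $x\mapsto x+\tau/\nu$, we
conclude that $\omega^{\OV}$ extends smoothly over the whole singular fiber. The
extended pair is hyperk\"ahler by continuity. These charts also show that $U$
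minus the nodes is a circle bundle over the complement of the poles in
$\{|Y|<3r_0/\delta\}\times\RR/\ZZ$, with metric \eqref{e:GHmetric}.

On $\{\rho<1/(2\nu)\}$ the map to $U$ is injective, being a local
diffeomorphism which is injective off $ZW=0$. Replace $(Z,W)$ by the
coordinates $T^{1/2}(Z,W)$, which multiplies $(Y,s)$ by $T$. By \eqref{e:k}, in
the new coordinates $T$ times the pair \eqref{e:ZW} differs from the Taub-NUT
pair by $O(1/T)$ in $C^m$ on compact sets. This proves (1).

For (2), compare \eqref{e:OV} with \eqref{e:sf}. The functions $a_1=\phi-x_1$
and $a_2=t-x_2$ satisfy $a_1+a_2\tau=-iP$, and \eqref{e:shift} gives a primitive
of $d\phi\wedge dt-\theta$ in terms of them. Next, let $\tilde P$ be the
primitive of $P$ in $t$ obtained by integrating the series term by term. It is
harmonic, so $*dP=d(\tilde P_{Y_2}dY_1-\tilde P_{Y_1}dY_2)$. Both primitives are
exponentially small with all derivatives when $|Y|$ is comparable to $1/\delta$.
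\end{proof}

Fix a cutoff $\chi(|y|)$ equal to $1$ for $|y|\leq r_0$ and to $0$ for
$|y|\geq2r_0$. On $U$ define
\begin{equation}\label{e:glueOV}
\omega_\delta=\omega_\delta^{\SF}+d(\chi\eta).
\end{equation}
This equals $\omega^{\OV}$ for $|y|\leq r_0$, so it is smooth on $U$.

\subsection{Fibers of type $\I_\nu^*$}

By \cite[Section~8]{Kod}, a neighborhood of such a fiber is the minimal
resolution of $\tilde U/\iota$. Here $\tilde U$ is an elliptic fibration over
the branched double cover of the disc, with central fiber $\I_{2\nu}$. The
involution $\iota$ lifts the deck transformation, has four fixed points, and
reverses the vanishing cycle. The section and $\Omega$ lift to $\tilde U$ and
are $\iota$-invariant.

Apply the previous subsection to $\tilde U$, with $2\nu$ in place of $\nu$. As
$dy$ is the period of $\Omega$ along the vanishing cycle, $y$ is odd, and hence
$\iota(x,y)=(-x,-y)$. The function $e^{2\pi i\tau}$ is determined by the
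$j$-invariant, so $h$ is even. By \eqref{e:H}, $H(-Y,-t)=-H(Y,t)$. Thus $\iota$
acts by $(\psi,Y,t)\mapsto-(\psi,Y,t)$, and it preserves \eqref{e:GH}. After we
average $\eta$ over $\iota$, the form \eqref{e:glueOV} descends to
$\tilde U/\iota$. The $2\nu$ nodes lie at $t=(2j+1)/(4\nu)$ modulo $1$, so
$\iota$ exchanges them in $\nu$ pairs.

One fixed point is $x=y=0$. Since $\tau(e^{i\pi}y)=\tau(y)+\nu$, the maps
$x\mapsto x+\frac12$ and $x\mapsto x+\frac\tau2+\frac\nu4$ commute with $\iota$.
They preserve $(\omega^{\OV},\Omega_\delta)$, and they and their composite carry
this fixed point to the other three. So it is enough to describe the gluing at
$x=y=0$.

Near $(Y,t)=(0,0)$ the function $H-Tt$ is bounded in $C^m$ by \eqref{e:k}, and
it vanishes for $t=0$. In the variables $(\psi,Tt,TY)$, formula \eqref{e:GH}
therefore gives
\[
x=\psi+iTt+O(1/T),\qquad
T\omega^{\OV}=d\psi\wedge d(Tt)+d(TY_1)\wedge d(TY_2)+O(1/T),
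\]
in $C^m$ on bounded sets. So $T\omega^{\OV}=\omega_{\CC^2}+O(1/T)$ in $C^m$ on
a fixed ball in the holomorphic coordinates $(x,TY)$. Now put
$\xi=T^{1/2}(x,TY)$. Then $\iota(\xi)=-\xi$ and
$T^2\Omega_\delta=d\xi_1\wedge d\xi_2$. The radial homotopy formula gives an
$\iota$-invariant $1$-form $\eta_1$ on $|\xi|\leq3T^{1/4}$ with
\[
T^2\omega^{\OV}=\omega_{\CC^2}+d\eta_1,\qquad
\nabla^m\eta_1=O(T^{-(3+m)/4}).
\]
The Eguchi-Hanson pair $(\omega_{\EH},d\xi_1\wedge d\xi_2)$ lives on the minimal
resolution of $\CC^2/\pm1$. For $|\xi|\geq1$ it satisfies
$\omega_{\EH}=\omega_{\CC^2}+d\eta_2$ with $\nabla^m\eta_2=O(|\xi|^{-3-m})$.
Let $\chi_1$ be a fixed function of $|\xi|/T^{1/4}$ which is $0$ on $[0,1]$ and
$1$ on $[2,\infty)$. On the resolution of $\{|\xi|\leq3T^{1/4}\}/\pm1$ we
redefine $\omega_\delta$ by
\begin{equation}\label{e:glueEH}
T^2\omega_\delta=\omega_{\EH}+d\big(\chi_1(\eta_1-\eta_2)\big)
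=\omega_{\EH}+O(1/T)\quad\text{in }C^m .
\end{equation}
The correction term makes $\omega_\delta=\omega^{\OV}$ for $|\xi|\geq2T^{1/4}$.
The four modified regions are disjoint. They lie within $O(1/T)$ of $Y=0$,
$t\in\{0,\frac12\}$, so they stay a fixed distance from the poles in $\RR^3$.

\section{Singular fibers with finite monodromy}\label{s:finite}

\subsection{Degeneration to an isotrivial surface}

Let $U$ be the part of $X$ over a small disc $|y|<r_0$ about such a fiber. It is
the minimal resolution of a Weierstrass surface with at most a rational double
point \cite{Mir},
\[
w^2=v^3+A(y)v+B(y),\qquad \Omega=\frac{dv}{w}\wedge dy .
\]
Here $\sigma$ is the section at infinity, and a unit factor in $\Omega$ has been
absorbed into the coordinate $y$. The discriminant vanishes to order $12\mu$,
where $\mu=\min(\frac14\ord A,\frac16\ord B)$ is given by the table
\[
\begin{array}{c|ccccccc}
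\text{type}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\I_0^*&
\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\ \hline
\mu&1/6&1/4&1/3&1/2&2/3&3/4&5/6
\end{array}
\]
Put $\beta=1-\mu$ and $\lambda=\delta^{1/\beta}$. Set $y=\lambda Y$, and rescale
$v,w$ by $\lambda^{2\mu},\lambda^{3\mu}$. Then $(U,\Omega_\delta)$ becomes the
minimal resolution of
\begin{equation}\label{e:family}
w^2=v^3+\lambda^{-4\mu}A(\lambda Y)\,v+\lambda^{-6\mu}B(\lambda Y),
\qquad\text{with the form }\ \frac{dv}{w}\wedge dY .
\end{equation}
The coefficients are holomorphic in $(\lambda^{1/12},Y)$. At $\lambda=0$ they
are monomials $A_0Y^{4\mu}$ and $B_0Y^{6\mu}$ with $4A_0^3+27B_0^2\neq0$; a
monomial is absent if its exponent is not an integer. Let $(\cG,\Omega_\cG)$ be
the resolved surface at $\lambda=0$, taken over all $Y\in\CC$. It is isotrivial.

On sectors put $u=Y^\beta/\beta$, and let $r=|u|$. Let $\pi_1,\pi_2$ be the
periods of $dv/w$ on the curve $w^2=v^3+y^{-4\mu}A(y)v+y^{-6\mu}B(y)$. This
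curve stays smooth at $y=0$. So the $\pi_j$ are holomorphic functions of
$y^{1/12}$, and $\Ima(\bar\pi_1\pi_2)>0$ at $0$. We have
$\tau_j=y^{-\mu}\pi_j$, and therefore
\begin{equation}\label{e:sfu}
\omega_\delta^{\SF}=dx_1\wedge dx_2+
\tfrac i2\Ima(\bar\pi_1\pi_2)\,du\wedge d\bar u,\qquad
\Omega_\delta=(\pi_1dx_1+\pi_2dx_2)\wedge du .
\end{equation}
The semi-flat pair $(\omega_\cG^{\SF},\Omega_\cG)$ of $\cG$ is given by the same
formulas with the constants $\pi_j(0)$. Its metric is flat: it is a torus bundle
over the cone of angle $2\pi\beta$. For estimates on $\cG$ we use a fixed smooth
metric which equals this flat metric on $r\geq1$.

\begin{lemma}\label{l:Phi}
There are $\gamma>0$ and diffeomorphisms $\Phi_\delta$ from
$\{|Y|<r_0/\lambda\}\subset\cG$ onto $U$ such that
$\nabla^m(\Phi_\delta^*\Omega_\delta-\Omega_\cG)=O(\delta^\gamma)$ on $r\leq1$.
On $r\geq1$ they preserve $(Y,x_1,x_2)$, and
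\[
|\nabla^m(\Phi_\delta^*\Omega_\delta-\Omega_\cG)|+
|\nabla^m(\Phi_\delta^*\omega_\delta^{\SF}-\omega_\cG^{\SF})|
=O\big((\delta r)^\gamma r^{-m}\big).
\]
\end{lemma}

\begin{proof}
The surfaces \eqref{e:family} are smooth except possibly for a rational double
point at $v=w=Y=0$. By the theorem of Brieskorn and Tyurina
\cite[Theorem~4.28]{KM}, after a finite base change the minimal resolutions of
the fibers of a deformation of a rational double point form a holomorphic
submersion. So the resolved surfaces form a submersion over a disc with
coordinate $\varsigma=\lambda^{1/N}$, for some multiple $N$ of $12$. Their
$2$-forms depend holomorphically on $\varsigma$. This is clear off the
exceptional curves, and it follows along them from Cauchy's formula.

Over $Y\neq0$ the period lattices form a local system in $(\varsigma,Y)$. So
$\partial/\partial\Rea\varsigma$ has a unique lift there which preserves
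$(Y,x_1,x_2)$. Keep this lift on $r\geq\frac12$, and extend it to a lift on the
whole family by a partition of unity. The part $r\leq1$ of the family is proper
over the disc, so the flow exists and defines $\Phi_\delta$. Smooth dependence
on $\varsigma$ gives the estimate on $r\leq1$, with $\gamma=1/N$.

On $r\geq1$ we have $\pi_j-\pi_j(0)=O(|y|^{1/12})$ and
$|y|^\beta=\beta\delta r$. The remaining estimate follows from \eqref{e:sfu} and
Cauchy's inequalities in $u$.
\end{proof}

\subsection{ALG hyperk\"ahler 4-manifolds}

Since $4\mu<4$ and $6\mu<6$, the surface $\cG$ is a rational elliptic surface
with its fiber over $Y=\infty$ removed. That fiber has the type belonging to
$1-\mu$ in the table, and it is the polar divisor of $\Omega_\cG$. The following
is the isotrivial case of \cite[Theorems~1.3 and~1.5, Remark~1.7]{Hein}; see
also \cite[Section~4]{CC}.

\begin{theorem}[Hein]\label{t:Hein}
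Remove a singular fiber with finite monodromy from an isotrivial rational
elliptic surface, and let $\Omega_0$ be a meromorphic $2$-form with that fiber
as polar divisor. For some $c>0$, the complement carries a complete
hyperk\"ahler pair $(\omega,c\,\Omega_0)$, with fibers of area $1$, such that
$\nabla^m(\omega-\omega')=O(r^{-2-m})$ at infinity. Here $\omega'$ is the flat
semi-flat form defined by $c\,\Omega_0$ and some holomorphic section $\sigma'$
over a punctured disc at infinity. Norms and derivatives are those of $\omega'$,
and $r$ is the radial distance.
\end{theorem}

\begin{corollary}\label{c:ALG}
There is a complete, non-flat hyperk\"ahler pair $(\omega_\cG,\Omega_\cG)$ on
$\cG$ with $\nabla^m(\omega_\cG-\omega_\cG^{\SF})=O(r^{-2-m})$ and fibers of
area $1$.
\end{corollary}

\begin{proof}
For $a>0$, the automorphism $(v,w,Y)\mapsto(a^{2\mu}v,a^{3\mu}w,aY)$ multiplies
$\Omega_\cG$ by $a^\beta$. So we may take $c=1$.

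The section $\sigma'$ is the translate of the zero section by a multivalued
holomorphic $1$-form $\alpha$, which changes by a period under monodromy. The
monodromy does not have $1$ as an eigenvalue. So we can make $\alpha$
single-valued by adding a constant real combination of periods, and this does
not change $\theta_{\sigma'}$. Translation by the entire part of the Laurent
series of $\alpha$ is an automorphism of $(\cG,\Omega_\cG)$. Pulling back by it,
we may assume that $\alpha=O(|Y|^{-1})\,dY=O(r^{-1})\,du$. Then \eqref{e:shift}
and Cauchy's inequalities give
$\nabla^m(\omega'-\omega_\cG^{\SF})=O(r^{-2-m})$.

Finally, $\cG$ contains a rational curve. So it is not covered by $\CC^2$, and
the metric is not flat.
\end{proof}

\subsection{Construction of approximate solutions}

Identify $U$ with a subset of $\cG$ by $\Phi_\delta$. Put
$R=\delta^{-\gamma/(2+\gamma)}$, so that $(\delta R)^\gamma=R^{-2}$ and
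$\delta R\to0$. On $R\leq r\leq3R$, the closed form
$b=\omega_\delta^{\SF}-\omega_\cG$ satisfies $\nabla^mb=O(R^{-2-m})$, by
Lemma~\ref{l:Phi} and Corollary~\ref{c:ALG}.

\begin{lemma}
On $R\leq r\leq3R$ we have $b=d\eta$ with $\nabla^m\eta=O(R^{-1})$.
\end{lemma}

\begin{proof}
The region is $[R,3R]\times\Sigma$, where $\Sigma$ is a fixed torus bundle over
a circle, with local coordinates $(\arg u,x_1,x_2)$. Write
$b=dr\wedge b_1(r)+b_2(r)$ with $b_1,b_2$ forms on $\Sigma$. Since $1$ is not an
eigenvalue of the monodromy, $H_2(\Sigma,\RR)$ is spanned by the fiber. The
integral of $b$ over a fiber is zero, so $b_2(R)$ is exact.

In a fixed metric on $\Sigma$, the form $b_2(R)$ is $O(R^{-1})$ in every $C^m$.
Hodge theory on $\Sigma$ gives a primitive $\eta_0$ with the same bounds. Then
$\eta=\eta_0+\int_R^rb_1\,dr$ satisfies $d\eta=b$. Its coefficients in the
coframe $r\,d\arg u,\ dx_1,\ dx_2$ are $O(R^{-1})$, and so are all their
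derivatives.
\end{proof}

Let $\chi_2$ be a fixed function of $r/R$ which is $0$ on $[0,1]$ and $1$ on
$[2,\infty)$. Define $\omega_\delta=\omega_\cG+d(\chi_2\eta)$ on $r\leq3R$. It
equals $\omega_\delta^{\SF}$ for $r\geq2R$. Since
$d(\chi_2\eta)=\chi_2b+d\chi_2\wedge\eta$, the two lemmas give
\begin{equation}\label{e:glueALG}
(\omega_\delta,\Omega_\delta)=(\omega_\cG,\Omega_\cG)+O(R^{-2})
\quad\text{in $C^m$ on }r\leq3R .
\end{equation}
On the rest of $X$ we keep $\omega_\delta=\omega_\delta^{\SF}$. By
Remark~\ref{r:close}, $(\omega_\delta,\Omega_\delta)$ is now a pair on $X$.

\section{Regularity and error of the approximate solutions}\label{s:geometry}

\begin{definition}
A pair is \emph{regular at scale $\epsilon$}, with constant $\Lambda$, if every
point is the center of an embedded coordinate unit ball in which
$\epsilon^{-2}g$, its inverse and $\epsilon^{-2}\hat\omega$ have $C^3$ norm at
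most $\Lambda$.
\end{definition}

For a family of pairs we require $\Lambda$ to be independent of $\delta$.
Regularity at one scale implies regularity at all smaller scales. It also bounds
the injectivity radius below by a fixed multiple of the scale.

\begin{proposition}\label{p:regular}
The pair $(\omega_\delta,\Omega_\delta)$ is regular at scale $1/\ell$.
\end{proposition}

\begin{proof}
Over a compact subset of $\PP^1\setminus S$, the semi-flat pair is regular at
scale $1$, as one sees in the coordinates $(x_1,x_2,y/\delta)$. By
\eqref{e:sfu}, the same holds on $r\geq1$ near a fiber with finite monodromy.
The ALG and Eguchi-Hanson spaces are regular at scale $1$. So \eqref{e:glueALG}
and \eqref{e:glueEH} give regularity at scales $1$ and $1/T$ where they apply.
Recall that $T$ is a fixed multiple of $\ell$.

We claim that $(\omega^{\OV},\Omega_\delta)$ is regular at scale $T^{-1/2}$ on
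$|y|\leq2r_0$. By Proposition~\ref{p:OV}(2), the same is then true of
\eqref{e:glueOV}. Fix a point $q$. Let $\rho$ be the distance in $\RR^3$ from
its image to the nearest pole. If $\rho\leq1/T$, use Proposition~\ref{p:OV}(1).
Otherwise put $V_0=V(q)$. By \eqref{e:H} we have $1\leq V_0\leq CT$, and
$V_0\geq T/2$ if $\rho\leq1$. So the ball of radius $\frac12(TV_0)^{-1/2}$ about
the image of $q$ contains no pole. Put $(Y',t')=(TV_0)^{1/2}(Y,t)$,
$\Theta'=(T/V_0)^{1/2}\Theta$ and $V'=V/V_0$. Then $T$ times the metric
\eqref{e:GHmetric} is
\[
V'(|dY'|^2+dt'^2)+V'^{-1}\Theta'^2,\qquad d\Theta'=-*'dV' .
\]
Here $V'$ is positive and harmonic on a ball of radius $\frac12$, with value $1$
at the center. By Harnack's inequality, $V'$, $1/V'$ and their derivatives are
bounded on a smaller ball. So is $\Theta'$ in a radial gauge. The fiber
coordinate has period $(T/V_0)^{1/2}\geq C^{-1/2}$. This gives the required
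chart and proves the claim.

It remains to pass to the quotient in the $\I_\nu^*$ case. If $q$ and $\iota q$
are closer than the injectivity radius, then $\iota$ fixes the midpoint of the
shortest geodesic between them. Hence $d(q,\iota q)\geq1/T$ outside the four
regions $|\xi|\leq T^{1/4}$. There the charts at scale $1/T$, shrunk by a fixed
factor, embed in $\tilde U/\iota$.
\end{proof}

For a form on a compact surface equipped with a pair, put
\[
\|\cdot\|=\|\cdot\|_{C^{1,1/2}}+\|\cdot\|_{L^2}.
\]
Both norms are the ordinary ones of the metric of the pair.

\begin{proposition}\label{p:error}
The rescaled pair $\ell^2(\omega_\delta,\Omega_\delta)$ is regular at scale $1$,
and its error satisfies $\|E\|=O(\ell^{-1/2})$.
\end{proposition}

\begin{proof}
The first claim restates Proposition~\ref{p:regular}. Enlarging a pair does not
change $|E|$, and it decreases the norms of the derivatives of $E$. The error is
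supported in three kinds of regions. By Remark~\ref{r:close},
Proposition~\ref{p:OV}(2), \eqref{e:glueEH} and \eqref{e:glueALG}, the following
bounds hold in the rescaled metric.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{region}&\|E\|_{C^2}&\text{volume}&\|E\|_{L^2}\\ \hline
r_0\leq|y|\leq2r_0&O(e^{-c/\delta})&O(\ell^4\delta^{-2})&
O(\ell^2\delta^{-1}e^{-c/\delta})\\
T^{1/4}\leq|\xi|\leq2T^{1/4}&O(\ell^{-1})&O(\ell)&O(\ell^{-1/2})\\
r\leq2R&O(R^{-2})&O(\ell^4R^2)&O(\ell^2R^{-1})
\end{array}
\]
Since $R^{-1}$ is a positive power of $\delta$, the total is $O(\ell^{-1/2})$.
\end{proof}

\section{Existence of collapsing hyperk\"ahler metrics}\label{s:existence}

\subsection{The perturbation theorem}

For the metric of a pair, the self-dual forms are spanned by $\hat\omega$,
$\Rea\Omega$ and $\Ima\Omega$. In particular $E$ is self-dual. The
anti-self-dual forms $\zeta$ are the primitive real $(1,1)$-forms, and they
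satisfy $\zeta^2=-\frac12|\zeta|^2\hat\omega^2$. So the positive $(1,1)$-forms
with square $\frac12\Omega\wedge\bar\Omega$ are exactly the forms
\begin{equation}\label{e:param}
\hat\omega+Q(\zeta)+\zeta,\qquad
Q(\zeta)=\Big(\sqrt{1+\tfrac12|\zeta|^2}-1\Big)\hat\omega ,
\end{equation}
with $\zeta$ anti-self-dual. We look for a closed one.

\begin{theorem}\label{t:perturb}
For every $\Lambda$ there are $\epsilon_0,C>0$ with the following property. Let
$(\omega,\Omega)$ be a pair on a compact surface, regular at scale $1$ with
constant $\Lambda$, and suppose that $\|E\|\leq\epsilon_0$. Then there is a
hyperk\"ahler pair $(\tilde\omega,\Omega)$ with
$\|\tilde\omega-\omega\|\leq C\|E\|$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\Lambda$. The Hodge decomposition of
a self-dual form $\alpha\in C^{1,1/2}$ reads $\alpha=\alpha_0+da+*da$, with
$\alpha_0$ harmonic. Define the anti-self-dual form $\mathscr S\alpha=da-*da$.
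The three summands are orthogonal, so
\begin{equation}\label{e:L2}
d(\alpha+\mathscr S\alpha)=0,\qquad
\|\mathscr S\alpha\|_{L^2}\leq\|\alpha\|_{L^2}.
\end{equation}

If $\zeta$ is anti-self-dual, then $d^*\zeta=*d\zeta$. In each of the given
coordinate balls, the interior Schauder estimate for $d+d^*$ therefore gives
\[
\|\zeta\|_{C^{1,1/2}(B_{1/2})}\leq
C\big(\|d\zeta\|_{C^{0,1/2}(B_1)}+\|\zeta\|_{L^2(B_1)}\big).
\]
Apply this to $\zeta=\mathscr S\alpha$, use \eqref{e:L2}, and take the supremum
over the balls. We get $\|\mathscr S\alpha\|\leq C_1\|\alpha\|$.

The map $Q$ is smooth and vanishes to second order at $0$. Hence
\[
\|Q(\zeta)-Q(\zeta')\|\leq C_2(\|\zeta\|+\|\zeta'\|)\,\|\zeta-\zeta'\|
\qquad\text{for }\|\zeta\|,\|\zeta'\|\leq1 .
\]
So if $\epsilon_0$ is small, $\zeta\mapsto\mathscr S(E+Q(\zeta))$ is a
contraction of the ball $\|\zeta\|\leq2C_1\|E\|$ of anti-self-dual forms. Let
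$\zeta$ be its fixed point, and put $\alpha=E+Q(\zeta)$. Then
\[
\tilde\omega:=\hat\omega+Q(\zeta)+\zeta=\omega+\alpha+\mathscr S\alpha
\]
is closed, has the form \eqref{e:param}, and satisfies the stated bound. Its
local K\"ahler potentials are $C^{3,1/2}$ solutions of a complex Monge-Amp\`ere
equation with smooth positive right side, so it is smooth.
\end{proof}

From this theorem we retain only the bound on $\sup|\tilde\omega-\omega|$, which
is scale invariant. The next lemma recovers derivatives at any scale.

\begin{lemma}\label{l:smooth}
Let $(\omega_j,\Omega_j)$ and $(\omega_\infty,\Omega_\infty)$ be hyperk\"ahler
pairs on a $4$-manifold. If $\Omega_j\to\Omega_\infty$ in $C^\infty_{\rm loc}$
and $\omega_j\to\omega_\infty$ in $C^0_{\rm loc}$, then
$\omega_j\to\omega_\infty$ in $C^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
Work on a relatively compact open set, with the pairs
$(\omega_\infty,\Omega_j)$. Their metrics and fundamental forms $\hat\omega_j$
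converge smoothly. Write $\omega_j=\hat\omega_j+Q(\zeta_j)+\zeta_j$ as in
\eqref{e:param}. Then $\zeta_j\to0$ uniformly, and
$d\zeta_j=-d\hat\omega_j-dQ(\zeta_j)$.

Suppose that $\zeta_j$ is bounded in $W^{m,p}_{\rm loc}$ for all $1<p<\infty$,
as it is for $m=0$. Differentiating the equation gives
$|\nabla^md\zeta_j|\leq C|\zeta_j||\nabla^{m+1}\zeta_j|+F_j$. Here $F_j$ is a
polynomial in $|\zeta_j|,\dots,|\nabla^m\zeta_j|$, so it is bounded in every
$L^p_{\rm loc}$. For a cutoff $\chi$, the $L^p$ estimate for $d+d^*$ yields
\[
\|\chi\nabla^{m+1}\zeta_j\|_{L^p}\leq C\|\chi\nabla^md\zeta_j\|_{L^p}+C
\leq C\sup|\zeta_j|\cdot\|\chi\nabla^{m+1}\zeta_j\|_{L^p}+C .
\]
For large $j$ the first term on the right is absorbed. By induction all
derivatives of $\zeta_j$ are locally bounded, so $\zeta_j\to0$ smoothly.
\end{proof}

\subsection{The proof of Theorem~\ref{t:main}}

Apply Theorem~\ref{t:perturb} to the pair in Proposition~\ref{p:error}, and
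scale back. We obtain a hyperk\"ahler pair $(\tilde\omega_\delta,\Omega_\delta)$
on $X$ with
\begin{equation}\label{e:C0}
\sup_X|\tilde\omega_\delta-\omega_\delta|=O(\ell^{-1/2}).
\end{equation}
Let $g_\delta$ be the metric of $\delta^2(\tilde\omega_\delta,\Omega_\delta)$.
It is Ricci-flat, and K\"ahler for the given complex structure. We will see that
its diameter tends to $1$. So normalizing the diameter to be exactly $1$ affects
none of the other assertions.

\medskip\noindent\emph{Volume and area.}
The volume form of $g_\delta$ is $\frac14\delta^2\,\Omega\wedge\bar\Omega$, so
the volume is a constant times $\delta^2$. Over any compact subset of
$\PP^1\setminus S$, the construction gives
$|\omega_\delta-\omega_\delta^{\SF}|=O(e^{-c/\delta})$. Hence
\begin{equation}\label{e:tosf}
|\tilde\omega_\delta-\omega_\delta^{\SF}|\to0
\quad\text{uniformly over compact subsets of }\PP^1\setminus S .
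\end{equation}
The smooth fibers are homologous, so they all have the same area
$(1+o(1))\delta^2$. This proves (1).

\medskip\noindent\emph{Bubbles.}
The following rescalings of $(\omega_\delta,\Omega_\delta)$ converge.
\begin{itemize}
\item At a fiber with finite monodromy, $(\omega_\delta,\Omega_\delta)$
converges to $(\omega_\cG,\Omega_\cG)$, by \eqref{e:glueALG}.
\item At each of the $\nu$ nodes of an $\I_\nu$ fiber, and at each of the $\nu$
pairs of nodes belonging to an $\I_\nu^*$ fiber,
$T(\omega_\delta,\Omega_\delta)$ converges to the Taub-NUT pair, by
Proposition~\ref{p:OV}(1).
\item At each of the four resolved fixed points belonging to an $\I_\nu^*$
fiber, $T^2(\omega_\delta,\Omega_\delta)$ converges to the Eguchi-Hanson pair,
by \eqref{e:glueEH}.
\end{itemize}
The regions involved are disjoint. By \eqref{e:C0} and Lemma~\ref{l:smooth}, the
same rescalings of $(\tilde\omega_\delta,\Omega_\delta)$ converge smoothly to the
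same limits. This proves (3), (4) and (5).

\medskip\noindent\emph{Curvature.}
Each of these limits is non-flat. Each occurs at a $g_\delta$-length scale
$O(\delta)$, in a region that approaches the singular fiber. So the curvature
blows up in every neighborhood of every singular fiber.

Now let $D$ be a disc with closure in $\PP^1\setminus S$. On the universal cover
$\RR^2\times D$ of $f^{-1}(D)$, use the coordinates $x_j'=\delta x_j$ and $y$.
Then
\[
\delta^2(\omega_\delta^{\SF},\Omega_\delta)=
\big(dx_1'\wedge dx_2'+\omega_{\ML},\ (\tau_1dx_1'+\tau_2dx_2')\wedge dy\big)
\]
does not depend on $\delta$. By \eqref{e:tosf} and Lemma~\ref{l:smooth}, the
lifts of $g_\delta$ converge smoothly on compact subsets. Since $[0,1]^2\times D$
covers $f^{-1}(D)$, the curvature is bounded over compact subsets of $D$. This
proves (2).

\medskip\noindent\emph{Gromov-Hausdorff convergence.}
Remove a coordinate disc of radius $\epsilon$ about each point of $S$, and let
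$K\subset X$ be the preimage of what is left. Write $o(1)$ for a quantity that
tends to zero when first $\delta\to0$ and then $\epsilon\to0$. By
\eqref{e:MLbound}, the discs have McLean diameter, perimeter and area $o(1)$. By
\eqref{e:tosf}, $g_\delta$ agrees on $K$, up to a factor $1+o(1)$, with a
Riemannian submersion over the McLean metric whose fibers have diameter $o(1)$.

We claim that, uniformly for $q,q'\in K$,
\begin{equation}\label{e:dist}
d_{g_\delta}(q,q')=d_{\ML}(f(q),f(q'))+o(1).
\end{equation}
Given a path from $f(q)$ to $f(q')$, treat the discs in turn, and replace the
part between the first and last visits to each disc by an arc of its boundary.
These arcs have total length $o(1)$. For the inequality $\leq$, do this to an
almost shortest path, lift the result horizontally, and finish inside a fiber.
For the inequality $\geq$, do it to the projection of a shortest path in $X$.
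This proves \eqref{e:dist}.

In particular $K$ has diameter less than $2$ in $X$. Suppose that $q\in X$ is at
distance $d>0$ from $K$. Then $B(q,d)$ misses $K$, while $B(q,d+2)$ contains it.
The Bishop-Gromov inequality and the formula for the volume form give
\[
\Big(\frac{d}{d+2}\Big)^4\leq\frac{\Vol B(q,d)}{\Vol B(q,d+2)}\leq
\frac{\int_{X\setminus K}\Omega\wedge\bar\Omega}{\int_K\Omega\wedge\bar\Omega}
=o(1).
\]
So $K$ is $o(1)$-dense in $X$, and $f(K)$ is $o(1)$-dense in $\PP^1$. With
\eqref{e:dist}, this shows that $(X,g_\delta)\to(\PP^1,d_{\ML})$. In particular
the diameter tends to $1$, and Theorem~\ref{t:main} is proved. \qed

\end{document}
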